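\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Diversification and volatility in nonlinear production networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when, and how fast, independent productivity shocks wash out in a large competitive production network. The answer is known for Cobb--Douglas economies and for infinitesimal shocks. We give it for shocks of fixed size, for nonparametric technologies with bounded elasticities of substitution and bounded output multipliers, and for any number of primary factors.

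We prove that the variance of log GDP is comparable to the Herfindahl index of the \emph{mean} Domar weights, with constants that depend neither on the network nor on its size. Hence shocks of comparable size wash out if and only if the largest mean Domar weight vanishes. The shocks may be discrete or unbounded. For smooth shock distributions we also obtain a central limit theorem.

Steady-state Domar weights cannot replace the mean ones. In nested CES economies they can give the wrong power of the number of sectors, and in general they can predict that shocks wash out when they do not.
\end{abstract}

\section{Introduction}
A modern economy consists of a very large number of producers, each exposed to its own accidents and innovations. Lucas \cite{lucas} argued that such disturbances average out, and so cannot account for business cycles. Gabaix \cite{gabaix} and Acemoglu et al.\ \cite{acot} showed when this argument fails. If producer $k$ has sales over GDP, or \emph{Domar weight}, $\lambda_k$ and receives an independent shock of variance $\sigma_k^2$, then
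\begin{equation}\label{classic}
\Var(\log \mathrm{GDP})=\sum_k\sigma_k^2\lambda_k^2 .
\end{equation}
Aggregate fluctuations therefore survive when some producers remain large.

Formula \eqref{classic} is exact in a Cobb--Douglas economy, where Domar weights are constant. Elsewhere it is a first-order approximation. Shocks change input shares, the changes compound along supply chains, and the size of each producer becomes a function of all the shocks. Baqaee and Farhi \cite{bf} showed that these effects are quantitatively large.

This leaves the diversification question open outside the Cobb--Douglas case. A Taylor expansion fixes the network and lets the shocks vanish. Diversification concerns the other limit, in which the shocks keep their size and the network grows. The number of interactions between shocks then grows faster than the number of shocks. A priori these interactions could sustain aggregate fluctuations without any producer being large on average. They could also make the variance much smaller than the realized Herfindahl index suggests, as happens for the maximum of many random variables.

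Our purpose is to settle the question for efficient economies. We assume that elasticities of substitution and output multipliers are bounded, and that shocks have an exponential moment. We place no other restriction on the network, the functional forms, or the number of factors.

We show that neither possibility occurs. Formula \eqref{classic} holds up to a constant factor, uniformly over networks, once each Domar weight is replaced by its expectation. The factor tends to one as the shocks become small, again uniformly. The linear index built from the mean weights explains a fraction of the variance that is bounded away from zero. For smooth shock distributions, log GDP is approximately normal when no sector dominates that index.

We also show that the two limits above do not commute. The weights at the point of expansion, which we call \emph{steady-state} weights, can misstate the rate of diversification, and even whether it occurs.

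The proof has an economic part and a probabilistic part. In the first, we follow a unit of expenditure upstream through the network, and deduce from a Hardy-type inequality for this walk that the Hessian of log GDP is dominated by the diagonal matrix of Domar weights. In the second, we show that this property alone determines the order of the variance.

Section \ref{sec:lit} discusses earlier work, and Section \ref{sec:model} describes the economy. Section \ref{sec:eq} bounds the curvature of GDP. Section \ref{sec:vol} contains the main results. Section \ref{sec:ss} deals with steady-state weights, Section \ref{sec:ex} works out three examples, and Section \ref{sec:end} concludes. The remaining proofs are in the Appendix.

\section{Related literature}\label{sec:lit}
Four lines of work are relevant: log-linear aggregation, nonlinear production networks, critical economies, and the probabilistic tools that we use.

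The first starts from the multisector model of Long and Plosser \cite{lp}. Horvath \cite{horvath} and Dupor \cite{dupor} debated whether input--output links slow down the law of large numbers. Gabaix \cite{gabaix} derived \eqref{classic} from Hulten's theorem \cite{hulten}, and Carvalho and Gabaix \cite{cg} took it to the data. For Cobb--Douglas networks, Acemoglu et al.\ \cite{acot} found the rate of diversification and a condition for normality, and Acemoglu, Ozdaglar and Tahbaz-Salehi \cite{aot17} studied the tails. Our Theorems \ref{th:vol} and \ref{th:clt} extend the variance formula and the normality condition to nonlinear economies.

The second line relaxes log-linearity. Acemoglu, Ozdaglar and Tahbaz-Salehi \cite{aot16} treat general interactions under small shocks. Baqaee and Farhi \cite{bf}, the closest work, compute the second derivatives of GDP. The differentiation in our proof of Theorem \ref{th:curv} is a version of theirs, while the network-independent bound on its outcome is new. Dew-Becker \cite{db} takes the limit of large shocks, and observes that sectors which are small in normal times may become large. Nakano and Nishimura \cite{nn} simulate a calibrated nonlinear network. Their skewness is very different from the Cobb--Douglas one, but their variance is close to it, which agrees qualitatively with our results. Amini and Wu \cite{aw} obtain limits for the cross-sectional distribution of outcomes in large sparse networks. To our knowledge, no earlier result gives the order of aggregate volatility for general nonlinear networks with shocks of fixed size.

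The third line attributes fluctuations to an economy near the edge of stability. See Bak et al.\ \cite{bak}, Moran and Bouchaud \cite{mb}, and the review \cite{bouchaud}. Our result complements it. In a static efficient economy with independent light-tailed shocks and no producer that is large on average, fluctuations can persist only if multipliers or elasticities degenerate.

As for the tools, McNerney et al.\ \cite{mcn} read output multipliers as expected lengths of a random walk. Como et al.\ \cite{como} normalize the Leontief series into a probability law on supply chains and use it to bound welfare. We use the same law. The entropy argument for martingale differences in Appendix \ref{app:vol} is due to Falik and Samorodnitsky \cite{fs}; see also Bena\"im and Rossignol \cite{br}. Schulte and Trapp \cite{st} bound variances from below when second differences are dominated by first ones. We use instead a test variable modeled on the Skorokhod integral. The normal approximation rests on an inequality of Chatterjee \cite{chatterjee}. For the standard inequalities on variance and entropy we refer to \cite{blm}.

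\section{Economic model}\label{sec:model}
There are a set $\mc V=\{1,\dots,n\}$ of \emph{sectors}, a finite set $\mc F$ of \emph{factors} with fixed supplies $\ell_f>0$, and a representative \emph{household}, indexed by $0$. Factors may be specific to a sector, so the model covers immobile labor and decreasing returns.

\subsection{Sectors and representative household}
Each $k\in\{0\}\cup\mc V$ buys from a nonempty subset of $\mc V\cup\mc F$, its inputs. It has a positive cost function $c_k$ of their prices, which is $C^2$, concave and homogeneous of degree one, with positive partial derivatives. The unit cost of sector $k$ is $e^{-z_k}c_k(p)$, where $z_k$ is its log-productivity shock. For the household, $c_0(p)$ is the cost of one unit of utility, and $z_0:=0$. The household owns the factors. Every good and factor is used by it, directly or indirectly.

Write $\phi_k(u):=\log c_k(e^u)$, where $u=\log p$. The share of input $j$ in the costs of $k$ is $A_{kj}:=\partial_j\phi_k$, and $\sum_jA_{kj}=1$. For a vector $x$, let
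\[
\Var_k(x):=\sum_jA_{kj}x_j^2-\Big(\sum_jA_{kj}x_j\Big)^2 .
\]

\begin{assumption}\label{as:el}
There are constants $0\le\theta_-\le1\le\theta_+$, with $\theta_->0$ if $|\mc F|>1$, such that for all $k$, $u$ and $x$,
\[
(\theta_--1)\Var_k(x)\le -x'\nabla^2\phi_k(u)\,x\le(\theta_+-1)\Var_k(x).
\]
\end{assumption}

For a CES function with elasticity $\theta$, the middle term equals $(\theta-1)\Var_k(x)$. By the law of total variance, the assumption holds for every nested CES function whose elasticities lie in $[\theta_-,\theta_+]$. The left inequality with $\theta_-=0$ is just the concavity of $c_k$. We measure the distance from Cobb--Douglas by
\[
K:=\begin{cases}\max\{\theta_+-1,\ 1-\theta_-\}&\text{if }|\mc F|=1,\\
\max\{\theta_+-1,\ 1/\theta_--1\}&\text{if }|\mc F|>1.\end{cases}
\]

\subsection{Equilibrium definition}
\begin{definition}
An \emph{equilibrium} at $z\in\R^n$ consists of positive prices $(p_j)_{j\in\mc V\cup\mc F}$ and positive quantities $(q_k)_{k\in\{0\}\cup\mc V}$ such that:
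\begin{enumerate}
\item[(i)] $p_k=e^{-z_k}c_k(p)$ for every sector $k$;
\item[(ii)] $c_0(p)\,q_0=\sum_fp_f\ell_f$;
\item[(iii)] the demands $x_{kj}:=q_ke^{-z_k}\partial_jc_k(p)$ satisfy $\sum_kx_{kj}=q_j$ for $j\in\mc V$ and $\sum_kx_{kf}=\ell_f$ for $f\in\mc F$.
\end{enumerate}
\end{definition}

Log real GDP is $y:=\log q_0$. The Domar weight of sector $k$ is $\lambda_k:=p_kq_k/\sum_fp_f\ell_f$, and we put $\lambda_0:=1$. With $A_{\mc V}:=(A_{kj})_{k,j\in\mc V}$, the Leontief inverse is $L:=\sum_{s\ge0}A_{\mc V}^s$. Its row sums are the \emph{output multipliers}.

\begin{assumption}\label{as:M}
There are a product of open intervals $\mc Z\ni0$ and a constant $M$ such that, for every $z\in\mc Z$, an equilibrium exists and in every equilibrium $\sum_jL_{kj}\le M$ for all $k\in\mc V$.
\end{assumption}

The bound holds if every sector spends at least a fraction $1/M$ on factors, or if no supply chain contains more than $M$ sectors. Suppose, for instance, that labor is the only factor and has share at least $1/M$ in every sector at all prices. Then (i) is a contraction in log prices, and Assumption \ref{as:M} holds with $\mc Z=\R^n$. Throughout, we set
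\[
\kappa:=4KM .
\]

\subsection{Shocks}
Let $z_k=\sigma_k\xi_k$ with $0<\sigma_k\le\sigma$. The number
\[
t:=\kappa\sigma=4KM\sigma
\]
measures how nonlinear the economy is on the scale of its shocks.

\begin{assumption}\label{as:sh}
The $\xi_k$ are independent, with mean zero and variance one, and the support of $z$ lies in $\mc Z$. There are positive constants $a\ge8t$ and $B$ such that $\E e^{a|\xi_k|}\le B$ for all $k$.
\end{assumption}

Gaussian variables and uniformly bounded variables satisfy the moment condition for every $a$. For them, the condition does not restrict the size of $t$.

\section{Equilibrium analysis}\label{sec:eq}
Assumptions \ref{as:el} and \ref{as:M} are in force in this section.

\subsection{The supply chain of a unit of expenditure}
Fix an equilibrium. Let $X_0=0,X_1,X_2,\dots$ be the Markov chain with transition probabilities $A_{kj}$, stopped when it reaches a factor. It visits sectors $X_1,\dots,X_T$ and ends at $X_{T+1}\in\mc F$. Market clearing gives $\lambda_j=A_{0j}+\sum_{k\in\mc V}\lambda_kA_{kj}$, so $\lambda_j$ is the expected number of visits to $j$. Similarly, $\sum_jL_{kj}$ is the expected number of visits to sectors when the chain starts from $k$. In particular, $T$ has all moments and
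\begin{equation}\label{sum}
\sum_{k\in\mc V}\lambda_k=\E T\le M .
\end{equation}
For $h\in\R^n$ put $S(h):=\sum_{s=1}^Th_{X_s}$. The next inequality is proved in Appendix \ref{app:hardy}.

\begin{lemma}\label{le:hardy}
For every $h\in\R^n$, we have $\E[S(h)^2]\le4M\sum_{k\in\mc V}\lambda_kh_k^2$.
\end{lemma}

\subsection{The curvature of GDP}
In Appendix \ref{app:curv} we bound the second derivative of $y$ in direction $h$ by $K\Var S(h)$. This gives the following result.

\begin{theorem}\label{th:curv}
Log GDP and the Domar weights are uniquely determined by $z\in\mc Z$. The function $y$ is $C^2$, its gradient is $(\lambda_k)_{k\in\mc V}$, and
\begin{equation}\label{curv}
\big|h'\nabla^2y(z)\,h\big|\le\kappa\sum_{k\in\mc V}\lambda_k(z)h_k^2,\qquad z\in\mc Z,\ h\in\R^n .
\end{equation}
\end{theorem}

The formula for the gradient is Hulten's theorem. Inequality \eqref{curv} says that the interactions among a group of sectors, taken together, are limited by the sizes of those sectors. This is so however the sectors are linked and however factors move between them.

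If $\kappa>0$, the Hessian of $y$ in the variables $e^{\pm\kappa z_k}$ is congruent to $\nabla^2y\mp\kappa\diag(\lambda)$. Thus $y$ is concave in $(e^{\kappa z_k})_k$ and convex in $(e^{-\kappa z_k})_k$. The two tangent-plane inequalities give a form of Hulten's theorem for finite shocks.

\begin{corollary}
If $\kappa>0$ and $z,z+h\in\mc Z$, then
\[
\sum_{k\in\mc V}\lambda_k(z)\frac{1-e^{-\kappa h_k}}{\kappa}\le y(z+h)-y(z)\le\sum_{k\in\mc V}\lambda_k(z)\frac{e^{\kappa h_k}-1}{\kappa}.
\]
\end{corollary}

\section{Nonlinearity effects: aggregate volatility}\label{sec:vol}
We now take expectations over the shocks, and sums run over $\mc V$. Define the mean Domar weights and their Herfindahl index by
\[
\bar\lambda_k:=\E\lambda_k(z),\qquad G:=\sum_k\sigma_k^2\bar\lambda_k^2 .
\]
Our main result is proved in Appendix \ref{app:vol}.

\begin{theorem}\label{th:vol}
Let Assumptions \ref{as:el}--\ref{as:sh} hold. There is a constant $C$, depending only on $a$ and $B$, such that:
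\begin{enumerate}
\item[(i)] $e^{-Ct}G\le\Var y\le e^{Ct}G$;
\item[(ii)] $G\le\E\sum_k\sigma_k^2\lambda_k(z)^2\le e^{Ct}G$;
\item[(iii)] $\Corr\big(y,\sum_k\bar\lambda_kz_k\big)\ge e^{-Ct}$.
\end{enumerate}
If the shocks are Gaussian, then the correlation in (iii) is at least $e^{-t^2}$, and
\begin{equation}\label{gauss}
G\le\Var y\le\E\sum_k\sigma_k^2\lambda_k(z)^2\le e^{2t^2}G .
\end{equation}
\end{theorem}

In a Cobb--Douglas economy $t=0$, and (i) reduces to \eqref{classic}. In general, average sales shares determine volatility up to a constant factor, with no further knowledge of the network or of the individual elasticities. By (ii), the average of the realized Herfindahl index serves equally well. So large sectors cannot appear at constantly changing places while every sector stays small on average. By (iii), a linear combination of the shocks accounts for a share of the variance that does not deteriorate as the economy grows.

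Call a sequence of economies \emph{uniform} if it satisfies Assumptions \ref{as:el}--\ref{as:sh} with common constants $K,M,\sigma,a,B$. By \eqref{sum},
\[
\big(\max_k\sigma_k\bar\lambda_k\big)^2\le G\le\sigma M\max_k\sigma_k\bar\lambda_k .
\]
This answers the diversification question.

\begin{corollary}\label{co:div}
Along every uniform sequence of economies, $\Var y$ is of the exact order of $G$. In particular, $\Var y\to0$ if and only if $\max_k\sigma_k\bar\lambda_k\to0$.
\end{corollary}

The condition of \cite{acot} for normality also extends, provided the shocks are smooth functions of Gaussian variables. Uniformly distributed shocks are an example. The proof is in Appendix \ref{app:clt}.

\begin{theorem}\label{th:clt}
Let Assumptions \ref{as:el}--\ref{as:sh} hold. Suppose that $\xi_k=F_k(\gamma_k)$, where the $\gamma_k$ are independent standard Gaussians and the $F_k$ are $C^2$ with $|F_k'|,|F_k''|\le c$. Then, for a constant $C$ depending only on $a,B,c$, the total variation distance satisfies
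\[
d_{\mathrm{TV}}\Big(\frac{y-\E y}{\sqrt{\Var y}},\,N(0,1)\Big)\le C\Big(\frac{\max_k\sigma_k\bar\lambda_k}{\sqrt G}\Big)^{1/2}.
\]
\end{theorem}

\section{Steady-state weights}\label{sec:ss}
A first-order approximation uses $\lambda_k(0)$ in place of $\bar\lambda_k$. The next result shows that this can change both conclusions of Corollary \ref{co:div}, even for small shocks.

\begin{proposition}\label{pr:fail}
Fix a nondegenerate mean-zero law on $[-1,1]$, and let the $z_k$ be independent with this law. There are uniform sequences of one-factor economies of each of the following kinds:
\begin{enumerate}
\item[(i)] all cost functions are nested CES with two levels, and $\sum_k\lambda_k(0)^2=O(n^{-1}\log n)$, but $\Var y\ge n^{-1+\delta}$ for some $\delta>0$ and all large $n$;
\item[(ii)] $\max_k\lambda_k(0)=O(1/n)$, but $\liminf\Var y>0$.
\end{enumerate}
\end{proposition}

The constructions are in Sections \ref{ex:layer} and \ref{ex:dormant}. In the second, the share of a small input reacts very strongly, in proportional terms, to other prices. If this is excluded, steady-state weights still decide whether bounded shocks wash out, as we prove in Appendix \ref{app:ss}.

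\begin{proposition}\label{pr:ss}
Consider a uniform sequence of one-factor economies with $\sigma_k=\sigma$ and $|z_k|\le b$. Suppose that, for every $k\in\{0\}\cup\mc V$ and every input $j$ of $k$, the function $u\mapsto\log A_{kj}$ is $\Lambda$-Lipschitz in the maximum norm. Let $b$ and $\Lambda$ be fixed along the sequence. Then $\Var y\to0$ if and only if $\max_k\lambda_k(0)\to0$.
\end{proposition}

The Lipschitz condition holds for nested CES functions with bounded elasticities and a bounded number of levels. For these economies the steady-state network gives the right criterion, but by Proposition \ref{pr:fail}(i) it need not give the right rate.

\section{Examples}\label{sec:ex}
In each example one unit of labor is the only factor, and its wage $w$ is the numeraire.

\subsection{Star with self-loops}\label{ex:star}
Let $c_k=p_k^{1-1/M}w^{1/M}$ for every sector, and let the household have symmetric CES preferences with elasticity $1+K>1$. Let the shocks be identically distributed, with variance $\sigma^2$. Then $p_k=e^{-Mz_k}$, and
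\[
y=\frac1K\log\Big(\frac1n\sum_kW_k\Big),\qquad W_k:=e^{KMz_k},\qquad G=\frac{M^2\sigma^2}{n}.
\]
If $\E W_1^2<\infty$, the central limit theorem and Fatou's lemma give
\[
\liminf_{n\to\infty}\frac{\Var y}{G}\ge\frac{\Var W_1}{(KM\sigma)^2(\E W_1)^2}.
\]
For Gaussian shocks the right side is $(e^x-1)/x$ with $x=t^2/16$. So Theorem \ref{th:vol} needs bounds on both $K$ and $M$, and the exponent $2t^2$ in \eqref{gauss} is optimal up to its numerical coefficient.

An exponential moment is also needed: if $\E W_1<\infty=\E W_1^2$, then $\Var y/G\to\infty$. Otherwise, denoting an independent copy by a tilde, $\sqrt n(y-\tilde y)$ would be tight along a subsequence. By the law of large numbers, so would $n^{-1/2}\sum_k(W_k-\tilde W_k)$. This is impossible for i.i.d.\ symmetric summands of infinite variance.

\subsection{Layered network}\label{ex:layer}
We prove Proposition \ref{pr:fail}(i). Take $d$ layers of $m=16^d$ sectors each, and a layer $d+1$ that consists of a single sector $o$. Thus $n=d\,16^d+1$. Let $P_s$ be the average of $1/p_j$ over layer $s$. The cost functions are $1/P_1$ for the household, $w$ for sector $o$, and
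\[
w^{1/2}\Big(\frac{w^{-1}+P_{s+1}}2\Big)^{-1/2}
\]
for each sector of layer $s\le d$. All elasticities are $1$ or $2$, and labor shares are at least $1/2$, so we can take $K=1$ and $M=2$. If $Z_s$ is the average of $e^{z_j}$ over layer $s$, then
\[
P_{d+1}=e^{z_o},\qquad P_s=Z_s\Big(\frac{1+P_{s+1}}2\Big)^{1/2},\qquad
\lambda_o=\prod_{s=1}^d\frac{P_{s+1}}{2(1+P_{s+1})}.
\]
At $z=0$ we have $\lambda_o=4^{-d}$, and each sector of layer $s$ has weight $4^{1-s}/m$. Hence $\sum_k\lambda_k(0)^2\le3\cdot16^{-d}=O(n^{-1}\log n)$.

By Jensen's inequality we can choose $\mu$ with $1<\mu<\E e^{z_1}$. Consider the event that $z_o\ge0$ and $Z_s\ge\mu$ for all $s\le d$. By Chebyshev's inequality, its probability is $\P(z_o\ge0)(1-O(d/m))$, which stays away from zero. On this event, backward induction gives $P_s\ge\mu$ for all $s\le d$, so that
\[
\lambda_o\ge4^{-d}\rho^{d-1},\qquad\rho:=\frac{2\mu}{1+\mu}>1 .
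\]
By Theorem \ref{th:vol}, $\Var y$ is at least a constant times $16^{-d}\rho^{2d}$. Since $16^d\le n\le32^d$, every positive $\delta<2\log\rho/\log32$ works.

\subsection{Dormant sector}\label{ex:dormant}
We prove Proposition \ref{pr:fail}(ii). Sectors $1,\dots,m$ and $o$ use only labor, so $M=1$, $u_k=-z_k$ and $\lambda_k=A_{0k}$. With $\bar u:=m^{-1}\sum_{j\le m}u_j$ and $g(s):=1/(1+e^{-s/8})$, define
\[
\phi_0(u):=\bar u+\frac16\,\psi(u)\,g(u_o-\bar u),\qquad
\psi(u):=\frac1m+\frac1m\sum_{j\le m}\big(1-\cos(u_j-\bar u)\big).
\]
The corresponding $c_0$ is homogeneous of degree one. We have $0<\psi\le3$, $0<g<1$, $0<g'\le1/32$ and $|g''|\le g'/8$. It follows that $A_{0o}=\psi g'/6\in(0,1/2)$ and $A_{0j}\ge1/(2m)$ for $j\le m$.

To check Assumption \ref{as:el} in a direction $x$, we may subtract a constant so that $\sum_{j\le m}x_j=0$. Put $N^2:=m^{-1}\sum_{j\le m}x_j^2$. The first and second derivatives of $\psi$ along $x$ are bounded in absolute value by $\sqrt{2\psi}\,N$ and $N^2$. Using $2\sqrt{2\psi}\,N|x_o|\le16N^2+\psi x_o^2/8$, we get
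\[
|x'\nabla^2\phi_0\,x|\le\frac16\Big(N^2+2\sqrt{2\psi}\,g'N|x_o|+\frac{\psi g'x_o^2}8\Big)\le\frac{N^2+A_{0o}x_o^2}4 .
\]
On the other hand,
\[
\Var_0(x)\ge\min_{s\in\R}\Big\{\frac{N^2+s^2}2+A_{0o}(x_o-s)^2\Big\}\ge\frac{N^2+A_{0o}x_o^2}2 .
\]
So Assumption \ref{as:el} holds with $\theta_-=1/2$ and $\theta_+=3/2$, and in particular $c_0$ is concave.

At $z=0$ every Domar weight is at most $1/m$. However, the law of large numbers and bounded convergence give
\[
\bar\lambda_o\longrightarrow\tfrac16\,(1-\E\cos z_1)\,\E g'(-z_o)>0 .
\]
By Theorem \ref{th:vol}, $\liminf\Var y>0$. Price dispersion among the small sectors shifts demand toward $o$, whose own shock then moves GDP.

\section{Summary and conclusions}\label{sec:end}
In an efficient production network with bounded elasticities and multipliers, nonlinearity changes the relation between average sales concentration and aggregate volatility by at most a constant factor. It can nevertheless change volatility by an unbounded factor, because shocks alter the average sizes of the sectors. Volatility calculations should therefore use Domar weights averaged over realizations, which may be far from those of a deterministic steady state.

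Our results are for static economies without distortions, and the constants have not been optimized. We do not claim a central limit theorem for discrete shocks. Nor do we know whether Proposition \ref{pr:ss} extends to CES economies with many factors.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{le:hardy}}\label{app:hardy}
Replacing $h$ by $|h|$, we may assume $h\ge0$. Let $S_s:=\sum_{r=1}^sh_{X_r}$, with $S_0=0$ and $S_T=S(h)$. Summation by parts gives
\[
\sum_{s=1}^TS_s^2=\sum_{s=1}^T(S_s^2-S_{s-1}^2)(T-s+1).
\]
On $\{T\ge s\}$, the conditional expectation of $T-s+1$ given $X_0,\dots,X_s$ is $\sum_jL_{X_sj}\le M$. Hence $\E\sum_sS_s^2\le M\,\E S_T^2$. Also $S_T^2=\sum_s(S_s^2-S_{s-1}^2)\le2\sum_sh_{X_s}S_s$. By the Cauchy--Schwarz inequality,
\[
\E S_T^2\le2\Big(\sum_{k\in\mc V}\lambda_kh_k^2\Big)^{1/2}\big(M\,\E S_T^2\big)^{1/2}.
\]
Since $\E S_T^2$ is finite, the claim follows. \qed

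\subsection{Proof of Theorem \ref{th:curv}}\label{app:curv}
Let $(p,q)$ and $(\tilde p,\tilde q)$ be equilibria at the same $z$. Concavity and homogeneity give $c_k(p)\le\sum_jp_j\partial_jc_k(\tilde p)$. Therefore $p_k\tilde q_k\le\sum_jp_j\tilde x_{kj}$ for $k\in\mc V$, and $c_0(p)\tilde q_0\le\sum_jp_j\tilde x_{0j}$. Summing and using market clearing, we get $c_0(p)\tilde q_0\le\sum_fp_f\ell_f$, that is, $\tilde q_0\le q_0$. By symmetry, $y(z)$ is well defined.

Now fix an equilibrium, and let $v=(u_f)_{f\in\mc F}$ denote log factor prices. Since $I-A_{\mc V}$ is invertible, the equations $u_k=-z_k+\phi_k(u)$, $k\in\{0\}\cup\mc V$, define the $u_k$ locally as $C^2$ functions of $(z,v)$. Put
\[
\Phi(z,v):=\log\sum_f\ell_fe^{v_f}-u_0(z,v).
\]
Denote by dots the derivatives along a line with direction $(h,g)$, and set $h_0=0$. Then $\dot u_f=g_f$ and $\ddot u_f=0$ for $f\in\mc F$, while for the other indices
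\begin{equation}\label{dots}
\dot u_k=-h_k+\sum_jA_{kj}\dot u_j,\qquad
\ddot u_k=\sum_jA_{kj}\ddot u_j+\dot u'\nabla^2\phi_k\,\dot u .
\end{equation}
The chain $X$ is defined, and is absorbed in $\mc F$, at all nearby $(z,v)$. There we let $\lambda_k$ denote its expected number of visits to $k$. Write $S:=S(h)$ and $J:=g_{X_{T+1}}$. Iterating \eqref{dots} gives
\begin{equation}\label{dots2}
\dot u_0=\E[J-S],\qquad\ddot u_0=\sum_{k\in\{0\}\cup\mc V}\lambda_k\,\dot u'\nabla^2\phi_k\,\dot u .
\end{equation}
In particular,
\[
\frac{\partial\Phi}{\partial z_k}=\lambda_k,\qquad
\frac{\partial\Phi}{\partial v_f}=\frac{p_f\ell_f}{\sum_{f'}p_{f'}\ell_{f'}}-\P(X_{T+1}=f).
\]
If quantities are chosen to satisfy the budget and to clear the goods markets, then $\nabla_v\Phi=0$ says exactly that factor markets clear. At such points $y=\Phi$.

By \eqref{dots}, the variables $\dot u_{X_{s+1}}-\dot u_{X_s}-h_{X_s}$, for $0\le s\le T$, are martingale differences. Their conditional variances are $\Var_{X_s}(\dot u)$, and their sum is $J-S-\dot u_0$. Hence
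\[
\sum_{k\in\{0\}\cup\mc V}\lambda_k\Var_k(\dot u)=\Var(J-S).
\]
At the equilibrium, the second derivative of the first term of $\Phi$ is $\Var J$. By \eqref{dots2} and Assumption \ref{as:el}, the second derivative $Q(h,g)$ of $\Phi$ there satisfies
\begin{equation}\label{Q}
(\theta_--1)\Var(J-S)\le Q(h,g)-\Var J\le(\theta_+-1)\Var(J-S).
\end{equation}

The function $\Phi$ is unchanged when a constant is added to $v$, so we fix one factor price. If $|\mc F|>1$, then \eqref{Q} gives $Q(0,g)\ge\theta_-\Var J>0$ for every nonconstant $g$. The implicit function theorem then yields a $C^1$ branch of equilibria $v(z)$ through the given one. If $|\mc F|=1$, the branch is constant. In both cases $y(z)=\Phi(z,v(z))$ and $\nabla y(z)=\nabla_z\Phi(z,v(z))=\lambda$. Thus $\lambda$ is unique, $y$ is $C^2$, and, by the Schur complement formula,
\[
h'\nabla^2y\,h=\min_gQ(h,g).
\]
Taking $g=0$ gives the upper bound $(\theta_+-1)\Var S$. With one factor, $J$ is constant and \eqref{Q} gives the lower bound $(\theta_--1)\Var S$. With several factors, put $r:=\sqrt{\Var J}$. Then
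\[
Q(h,g)\ge r^2-(1-\theta_-)\big(r+\sqrt{\Var S}\big)^2\ge-\frac{1-\theta_-}{\theta_-}\Var S,
\]
where the last step minimizes over $r$. So $|h'\nabla^2y\,h|\le K\Var S$ in all cases, and Lemma \ref{le:hardy} gives \eqref{curv}. \qed

\subsection{Two entropy inequalities}
For $W\ge0$, let $\Ent W:=\E[W\log W]-\E W\log\E W$. The case $q=2$ of the next lemma is used in \cite{fs}.

\begin{lemma}\label{le:ent}
Let $q>1$, and let $W_1,\dots,W_n\ge0$ have all moments, with $N:=\sum_k\E W_k^q>0$. Then
\[
\sum_k\Ent(W_k^q)\ge\frac N{q-1}\log\frac N{\sum_k(\E W_k)^q}.
\]
\end{lemma}
\begin{proof}
Apply Jensen's inequality to $\log W^{1-q}$ under the probability with density $W^q/\E W^q$. This gives $(q-1)\Ent(W^q)\ge\E W^q\log\big(\E W^q/(\E W)^q\big)$. Sum over the nonzero $W_k$ and use the log-sum inequality.
\end{proof}

\begin{lemma}\label{le:one}
Let $\xi$ take values in an open interval $I\ni0$, with $\E e^{a|\xi|}\le B$. There is $C=C(a,B)$ such that, for all $g\in C^1(I)$,
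\[
\Ent\big(g(\xi)^2\big)\le C\int_Ig'(s)^2e^{-a|s|/2}\,ds .
\]
\end{lemma}
\begin{proof}
By homogeneity we may assume that the integral equals one. Put $\Delta:=g(\xi)-g(0)$. The Cauchy--Schwarz inequality gives $\Delta^2\le(2/a)e^{a|\xi|/2}$, so $\E\Delta^4\le4B/a^2$. For every $m>0$,
\[
\Ent W\le\E[W\log(W/m)-W+m]\le\E[(W-m)^2]/m .
\]
Take $W=g(\xi)^2$ and $m=g(0)^2+1$. Then $W-m=2g(0)\Delta+\Delta^2-1$, and the right side is at most $3\,\E[4\Delta^2+\Delta^4+1]$.
\end{proof}

\subsection{Proof of Theorem \ref{th:vol}}\label{app:vol}
If $t=0$, then $y$ is affine and there is nothing to prove. Let $0<t\le a/8$. Below, $C$ denotes constants that depend only on $a$ and $B$. We write $W\approx W'$ if $e^{-Ct}W'\le W\le e^{Ct}W'$. The norm $\|\cdot\|$ is Euclidean.

Put $f(\xi):=y(\sigma_1\xi_1,\dots,\sigma_n\xi_n)$, $\nu_i:=\partial_if=\sigma_i\lambda_i>0$, and $r_i:=\sqrt{\nu_i}$. Thus $G=\sum_i(\E\nu_i)^2$. By \eqref{sum} and \eqref{curv}, the first two derivatives of $f$ are bounded, which justifies the expectations and the differentiations under them below. By \eqref{curv}, the symmetric matrix with entries $\beta_{ij}:=\partial_{ij}f/(r_ir_j)$ has operator norm at most $t$. Therefore
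\begin{equation}\label{beta}
\sum_i\beta_{ij}^2\le t^2\qquad\text{for every }j .
\end{equation}
Since $\partial_jr_i=\beta_{ij}r_j/2$, this means $\|\partial_jr\|\le tr_j/2$. Integrating, we find that if $x$ and $\tilde x$ differ only in coordinate $j$, by $\delta$, then
\begin{equation}\label{move}
\nu_j(\tilde x)\le e^{t|\delta|}\nu_j(x),\qquad
\|r(\tilde x)-r(x)\|\le\frac{t|\delta|}2\,e^{t|\delta|/2}\,r_j(x).
\end{equation}

Let $\tilde\xi$ be an independent copy of $\xi$, and put $D_i:=|\xi_i|+|\tilde\xi_i|$. Let $\xi^i$ be $\xi$ with $\xi_i$ replaced by $\tilde\xi_i$. Let $\nu_i^0$ be the value of $\nu_i$ at $\xi$ with $\xi_i$ replaced by $0$. A superscript $(i)$ on $\E$, $\Var$, $\Cov$ or $\Ent$ means integration over $(\xi_i,\tilde\xi_i)$ only. Define
\[
V:=\Var f,\quad V_1:=\sum_i\Var\E[f\mid\xi_i],\quad V_2:=\sum_i\E\Var^{(i)}f,\quad H:=\sum_i\E[(\nu_i^0)^2].
\]
In the Hoeffding decomposition $f-\E f=\sum_{I\ne\emptyset}f_I$, we have $V=\sum_I\E f_I^2$, $V_1=\sum_{|I|=1}\E f_I^2$ and $V_2=\sum_I|I|\,\E f_I^2$. Hence
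\begin{equation}\label{hoef}
V_1\le V\le V_2,\qquad 2V\le V_1+V_2 .
\end{equation}

\medskip\noindent\emph{Step 1: one coordinate at a time.}
By \eqref{move}, both $\nu_i(\xi)$ and the quotient $(f(\xi)-f(\xi^i))/(\xi_i-\tilde\xi_i)$, when defined, lie between $e^{-tD_i}\nu_i^0$ and $e^{tD_i}\nu_i^0$. Let $W$ be $1$ or $(\xi_i-\tilde\xi_i)^2/2$, so that $\E W=1$. Jensen's inequality and the bound $e^x\le1+xe^x$ give
\[
\E[We^{-2tD_i}]\ge e^{-2t\E[WD_i]}\ge e^{-Ct},\qquad
\E[We^{2tD_i}]\le1+2t\,\E[WD_ie^{2tD_i}]\le e^{Ct}.
\]
Writing variances and covariances in terms of two independent copies, we obtain
\begin{equation}\label{local}
\E^{(i)}\nu_i\approx\Cov^{(i)}(f,\xi_i)\approx\nu_i^0,\qquad
\E^{(i)}\nu_i^2\approx\Var^{(i)}f\approx(\nu_i^0)^2 .
\end{equation}
If we first average the quotient over the other coordinates, the same argument gives $\Var\E[f\mid\xi_i]\approx(\E\nu_i^0)^2\approx(\E\nu_i)^2$. Consequently
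\begin{equation}\label{ends}
V_1\approx G,\qquad V_2\approx\E\|\nu\|^2\approx H .
\end{equation}

\medskip\noindent\emph{Step 2: $V\approx H$.}
Let $w_i:=\E^{(i)}\nu_i$ and $U:=\sum_i\xi_iw_i$. Then $\E U=0$ and, by \eqref{local},
\begin{equation}\label{covU}
\Cov(f,U)=\sum_i\E\big[w_i\Cov^{(i)}(f,\xi_i)\big]\approx H,\qquad\sum_i\E[\xi_i^2w_i^2]\approx H .
\end{equation}
For $i\ne j$ we claim that
\begin{equation}\label{cross}
\E[\xi_i\xi_jw_iw_j]=\E\Big[\tilde\xi_i\tilde\xi_j\big(\nu_i(\xi^j)-\nu_i(\xi)\big)\big(\nu_j(\xi^i)-\nu_j(\xi)\big)\Big].
\end{equation}
To see this, condition on the coordinates other than $i$ and $j$. The left side becomes $\E[\xi_jw_i]\,\E[\xi_iw_j]$. On the right, a term that contains $\nu_i(\xi)$ has the independent centered factor $\tilde\xi_j$, and a term that contains $\nu_j(\xi)$ has the independent centered factor $\tilde\xi_i$. The remaining term factors as $\E[\tilde\xi_j\nu_i(\xi^j)]\,\E[\tilde\xi_i\nu_j(\xi^i)]$, which is the same product.

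Write $r_i$ for $r_i(\xi)$, and put $R_j:=(1+D_j)e^{tD_j/2}\ge\max\{1,|\tilde\xi_j|\}$. By \eqref{move},
\[
|r_i(\xi^j)-r_i|=tR_jr_j\pi_{ij},\qquad\text{where }\pi_{ij}\ge0\text{ and }\sum_i\pi_{ij}^2\le1 .
\]
Since $\nu_i=r_i^2$, the integrand on the right of \eqref{cross} is at most, in absolute value,
\[
t^2R_i^2R_j^2\,r_ir_j\,\pi_{ij}\pi_{ji}\,(2r_i+tR_jr_j\pi_{ij})(2r_j+tR_ir_i\pi_{ji}).
\]
Set $\alpha_{ij}:=R_j^2r_j\pi_{ij}^{1/2}$. Because $R_j\ge1$ and $\pi_{ij}\le1$, the last expression is at most
\[
t^2\big[(4+t^2)\alpha_{ij}^2\alpha_{ji}^2+2t\alpha_{ij}^3\alpha_{ji}+2t\alpha_{ij}\alpha_{ji}^3\big]
\le t^2(2+t)^2(\alpha_{ij}^4+\alpha_{ji}^4).
\]
Moreover,
\[
\sum_i\alpha_{ij}^4\le R_j^8\nu_j^2\le(1+D_j)^8e^{6tD_j}(\nu_j^0)^2 .
\]
Here $D_j$ is independent of $\nu_j^0$, and $6t\le3a/4$. So the terms \eqref{cross} sum to at most $Ct^2H$, and $\E U^2\le e^{Ct}H$. By \eqref{covU} and the Cauchy--Schwarz inequality,
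\[
V\ge\frac{\Cov(f,U)^2}{\E U^2}\ge e^{-Ct}H .
\]
Together with \eqref{hoef} and \eqref{ends}, this proves $V\approx V_2\approx H$.

\medskip\noindent\emph{Step 3: $V\le CG$.}
Let $d_k:=\E[f\mid\xi_1,\dots,\xi_k]-\E[f\mid\xi_1,\dots,\xi_{k-1}]$, so that $V=\sum_k\E d_k^2$. By Step 1,
\[
\E|d_k|\le\E|f(\xi)-f(\xi^k)|\le\E[D_ke^{tD_k}]\,\E\nu_k^0\le C\,\E\nu_k .
\]
Apply Lemma \ref{le:ent} with $q=2$, then the tensorization inequality $\Ent W\le\sum_j\E\Ent^{(j)}W$, and then Lemma \ref{le:one}. This gives
\[
V\log\frac V{CG}\le\sum_k\Ent(d_k^2)\le C\sum_j\int\sum_k\E\big[(\partial_jd_k)^2|_{\xi_j=s}\big]\,e^{-a|s|/2}\,ds,
\]
where $s$ ranges over the $j$th side of the domain of $f$.

Fix $j$ and $s$, and let $N$ be $\nu_j$ evaluated at $\xi$ with $\xi_j$ replaced by $s$. At $\xi_j=s$, the derivative $\partial_jd_k$ is $0$ for $k<j$ and is $\E[N\mid\xi_1,\dots,\xi_j]$ for $k=j$. For $k>j$ it is the $k$th martingale difference of $N$. These variables are orthogonal and sum to $N$. So the inner sum equals $\E N^2\le e^{2t|s|}\E[(\nu_j^0)^2]$. Since $2t\le a/4$, Step 2 yields
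\[
V\log\frac V{CG}\le CH\le CV ,
\]
and hence $V\le CG$.

\medskip\noindent\emph{Step 4: conclusion.}
The lower bound in (i) follows from $V\ge V_1\approx G$. By \eqref{hoef} and Step 2, $V_1\ge2V-V_2\ge(2-e^{Ct})V$. This gives $V\le e^{Ct}G$ whenever $t$ is below some $t_0=t_0(a,B)>0$. For $t\ge t_0$, the same bound follows from Step 3 after enlarging $C$. This proves (i). Part (ii) follows from Jensen's inequality and $\E\|\nu\|^2\approx H\approx V\approx G$.

For (iii), the variable $\Gamma:=\sum_i\bar\lambda_iz_i=\sum_i(\E\nu_i)\xi_i$ has variance $G$. By \eqref{local},
\[
\Cov(f,\Gamma)=\sum_i\E\nu_i\,\E\Cov^{(i)}(f,\xi_i)\approx G,
\]
so (iii) follows from (i).

Finally, let $\xi$ be Gaussian. Integration by parts gives $\Cov(f,\Gamma)=G$, so $\Corr(f,\Gamma)=\sqrt{G/V}$ and $G\le V$. The Gaussian Poincar\'e inequality gives $V\le\E\|\nu\|^2$. The Gaussian logarithmic Sobolev inequality $\Ent(g^2)\le2\E\|\nabla g\|^2$, together with $2\nu_i\nu_j\le\nu_i^2+\nu_j^2$ and \eqref{beta}, gives
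\[
\sum_i\Ent(\nu_i^2)\le2\,\E\sum_{i,j}\nu_i\nu_j\beta_{ij}^2\le2t^2\,\E\|\nu\|^2 .
\]
By Lemma \ref{le:ent}, $\E\|\nu\|^2\le e^{2t^2}G$. This proves \eqref{gauss} and the bound on the correlation. \qed

\subsection{Proof of Theorem \ref{th:clt}}\label{app:clt}
We use Theorem 2.2 of \cite{chatterjee}. It states that if $\gamma$ is a standard Gaussian vector, $g\in C^2(\R^n)$, and $g(\gamma)$ has a finite fourth moment and variance $V>0$, then the total variation distance between $g(\gamma)$ and the normal law with the same mean and variance is at most
\begin{equation}\label{chat}
\frac{2\sqrt5}V\,\big(\E\|\nabla g\|^4\big)^{1/4}\big(\E\|\nabla^2g\|_{\mathrm{op}}^4\big)^{1/4}.
\end{equation}
Keep the notation of Appendix \ref{app:vol}, and let constants depend also on $c$. Take $g(\gamma):=f(F_1(\gamma_1),\dots,F_n(\gamma_n))$, which is Lipschitz. Since $\|\nabla^2f\|_{\mathrm{op}}\le t\max_i\nu_i$, we have
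\[
\|\nabla g\|\le c\|\nu\|,\qquad\|\nabla^2g\|_{\mathrm{op}}\le(c^2t+c)\max_i\nu_i .
\]
The law of $\xi$ inherits from that of $\gamma$ the inequality $\Ent(h^2)\le2c^2\E\|\nabla h\|^2$, which we apply twice.

First take $h=\|\nu\|^2$. Then $\|\nabla h\|=2\|\nabla^2f\,\nu\|\le2th$. Lemma \ref{le:ent} with $q=2$ and Theorem \ref{th:vol}(ii) give
\[
\E\|\nu\|^4\le e^{8c^2t^2}\big(\E\|\nu\|^2\big)^2\le CG^2 .
\]
Next take $h=\nu_i^2$ and sum over $i$. By $4\nu_i^3\nu_j\le3\nu_i^4+\nu_j^4$ and \eqref{beta},
\[
\sum_i\Ent(\nu_i^4)\le8c^2\,\E\sum_{i,j}\nu_i^3\nu_j\beta_{ij}^2\le8c^2t^2\sum_i\E\nu_i^4 .
\]
Lemma \ref{le:ent} with $q=4$ now gives
\[
\E\max_i\nu_i^4\le\sum_i\E\nu_i^4\le e^{24c^2t^2}\sum_i(\E\nu_i)^4\le CG\max_i(\E\nu_i)^2 .
\]
Substituting both estimates and $V\ge G/C$ into \eqref{chat} completes the proof. \qed

\subsection{Proof of Proposition \ref{pr:ss}}\label{app:ss}
Normalize the factor price to one. If $p$ and $\tilde p$ are equilibrium prices at the same $z$, concavity gives $p_k/\tilde p_k\le\sum_j\tilde A_{kj}\,p_j/\tilde p_j$. So the vector $x:=(p_k/\tilde p_k-1)_{k\in\mc V}$ satisfies $x\le\tilde A_{\mc V}^sx\to0$, and by symmetry $p=\tilde p$. By Appendix \ref{app:curv}, log prices are therefore $C^1$ in $z$, with Jacobian $-L$. Hence $|u_k(z)-u_k(0)|\le Mb$ on the support of the shocks.

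It follows that each transition probability of the chain at $z$ is within a factor $e^{\Lambda Mb}$ of its value at $0$. The expected numbers of visits to a sector during the first $s$ steps are thus within a factor $e^{\Lambda Mbs}$ of each other.

To bound the later visits, put $m_s:=\E\max\{T-s,0\}$. By the Markov property,
\[
m_s\le M\,\P(T>s)=M(m_s-m_{s+1}).
\]
Since $m_0\le M$, we get $m_s\le Me^{-s/M}$ in every equilibrium. Taking expectations over the shocks, we obtain, for all $k$ and $s$,
\[
\bar\lambda_k\le e^{\Lambda Mbs}\lambda_k(0)+Me^{-s/M},\qquad
\lambda_k(0)\le e^{\Lambda Mbs}\bar\lambda_k+Me^{-s/M}.
\]
Passing to the limit along the sequence and then letting $s\to\infty$ shows that $\max_k\bar\lambda_k\to0$ if and only if $\max_k\lambda_k(0)\to0$. Corollary \ref{co:div} concludes the proof. \qed

\begin{thebibliography}{99}
\bibitem{acot} D.~Acemoglu, V.~M. Carvalho, A.~Ozdaglar, and A.~Tahbaz-Salehi. The network origins of aggregate fluctuations. \emph{Econometrica}, 80, 2012.
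\bibitem{aot16} D.~Acemoglu, A.~Ozdaglar, and A.~Tahbaz-Salehi. Networks, shocks, and systemic risk. In \emph{The Oxford Handbook of the Economics of Networks}, 2016.
\bibitem{aot17} D.~Acemoglu, A.~Ozdaglar, and A.~Tahbaz-Salehi. Microeconomic origins of macroeconomic tail risks. \emph{American Economic Review}, 107, 2017.
\bibitem{aw} H.~Amini and Z.~Wu. Local weak limits for equilibrium and risk in economic networks. arXiv:2609.27107, 2026.
\bibitem{bak} P.~Bak, K.~Chen, J.~Scheinkman, and M.~Woodford. Aggregate fluctuations from independent sectoral shocks. \emph{Ricerche Economiche}, 47, 1993.
\bibitem{bf} D.~R. Baqaee and E.~Farhi. The macroeconomic impact of microeconomic shocks: beyond Hulten's theorem. \emph{Econometrica}, 87, 2019.
\bibitem{br} M.~Bena\"im and R.~Rossignol. Exponential concentration for first passage percolation through modified Poincar\'e inequalities. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 44, 2008.
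\bibitem{bouchaud} J.-P. Bouchaud. Non-equilibrium economics: a physicist's point of view. arXiv:2607.09620, 2026.
\bibitem{blm} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{cg} V.~M. Carvalho and X.~Gabaix. The great diversification and its undoing. \emph{American Economic Review}, 103, 2013.
\bibitem{chatterjee} S.~Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields}, 143, 2009.
\bibitem{como} G.~Como, F.~Fagnani, E.~Luciano, A.~Milazzo, and M.~Scarsini. Rigidity and default in production networks. arXiv:2604.23566, 2026.
\bibitem{db} I.~Dew-Becker. Tail risk in production networks. \emph{Econometrica}, 91, 2023.
\bibitem{dupor} B.~Dupor. Aggregation and irrelevance in multi-sector models. \emph{Journal of Monetary Economics}, 43, 1999.
\bibitem{fs} D.~Falik and A.~Samorodnitsky. Edge-isoperimetric inequalities and influences. \emph{Combin. Probab. Comput.}, 16, 2007.
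\bibitem{gabaix} X.~Gabaix. The granular origins of aggregate fluctuations. \emph{Econometrica}, 79, 2011.
\bibitem{horvath} M.~Horvath. Cyclicality and sectoral linkages: aggregate fluctuations from independent sectoral shocks. \emph{Review of Economic Dynamics}, 1, 1998.
\bibitem{hulten} C.~R. Hulten. Growth accounting with intermediate inputs. \emph{Review of Economic Studies}, 45, 1978.
\bibitem{lp} J.~B. Long and C.~I. Plosser. Real business cycles. \emph{Journal of Political Economy}, 91, 1983.
\bibitem{lucas} R.~E. Lucas. Understanding business cycles. \emph{Carnegie-Rochester Conference Series on Public Policy}, 5, 1977.
\bibitem{mcn} J.~McNerney, C.~Savoie, F.~Caravelli, V.~M. Carvalho, and J.~D. Farmer. How production networks amplify economic growth. \emph{Proc. Natl. Acad. Sci. USA}, 119, 2022.
\bibitem{mb} J.~Moran and J.-P. Bouchaud. May's instability in large economies. \emph{Physical Review E}, 100, 2019.
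\bibitem{nn} S.~Nakano and K.~Nishimura. Computing endogenous transformations in processing networks: a dynamic calibration approach. arXiv:2609.15452, 2026.
\bibitem{st} M.~Schulte and V.~Trapp. Lower bounds for variances of Poisson functionals. arXiv:2212.11896, 2022.
\end{thebibliography}
\end{document}
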